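\documentclass{article}
\usepackage{latexsym,array,amsthm,amssymb,amsfonts,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\lam}{\lambda}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\ul}{\underline}
\newcommand{\pf}{\noindent{\em Proof: }}
\def\qed{\hfill $\Box$ \vskip .15 in}

\numberwithin{equation}{section}


\begin{document}

\title{\bf An Elementary Nonexistence Proof\\ for Tight Block Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $2s$-design on $v$ points is tight if it has exactly $\binom{v}{s}$ blocks. Dukes and Short-Gershman ruled out nontrivial tight $2s$-designs for $5 \le s \le 9$ by means of asymptotic estimates for polynomial zeros, computer algebra and a computer search. We give a proof that needs none of these. Counting multiples of prime powers shows that a certain explicit product is a positive integer, which forces $v<500$. The values of $v$ that remain are excluded with a table of primes. The same argument covers $s=4$.\\
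\\
MSC Primary 05B05; Secondary 05E30
\end{abstract}

\section{Introduction}

For integers $v \ge k \ge t \ge 1$ and $\lam \ge 1$, a $t$-$(v,k,\lam)$ \emph{design} consists of $v$ \emph{points} and a family of $k$-sets of points, the \emph{blocks}, covering every $t$-set exactly $\lam$ times. If there are $b$ blocks and $i \le t$, then every $i$-set lies in $\lam_i=b\binom{k}{i}/\binom{v}{i}$ blocks. Ray-Chaudhuri and Wilson \cite{RW} proved that $b \ge \binom{v}{s}$ whenever $t=2s$ and $v \ge k+s$. A design attaining this bound is \emph{tight}, and it is \emph{nontrivial} if moreover $v>k+s$.

The nontrivial tight $4$-designs are the Witt design on 23 points and its complement, by work of Ito \cite{Ito}, Enomoto, Ito and Noda \cite{EIN}, and Bremner \cite{Bremner}. Peterson \cite{Peterson} excluded $s=3$, and Bannai \cite{B} showed that each $s \ge 5$ admits at most finitely many examples. Dukes and Short-Gershman \cite{DS} made Bannai's estimates explicit and searched the resulting range by computer, proving that there are none for $5 \le s \le 9$. Building on their work, Xiang settled $s=4$ in \cite{X8}. He completed the classification for $s \ge 2$ in \cite{X}, where small values of $s$ again require machine computation.

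Like these papers, we start from the following classical condition. It is the only nonelementary result that we assume.

\begin{prop}
{\rm (\cite{Delsarte,RW})}
\label{psi}
In a nontrivial tight $2s$-$(v,k,\lam)$ design, the sizes of the intersections of two different blocks are precisely the $s$ zeros of
\begin{equation}
\label{psi-def}
\Psi_s(x)=\sum_{i=0}^s(-1)^{s-i}\frac{\binom{v-s}{i}\binom{k-i}{s-i}\binom{k-1-i}{s-i}}{\binom{s}{i}}\binom{x}{i}.
\end{equation}
In particular, these zeros are integers.
\end{prop}

Our aim is a proof for $4 \le s \le 9$ that can be checked by hand (Theorem~\ref{none}). The closest earlier work is Xiang's \cite{X8,X}. We take from it the plan of combining the coefficients of $\Psi_s$ with the $\lam_i$ to produce a small positive number of bounded denominator, and the observation that $v-2s+1,\dots,v-s$ must be composite. His auxiliary function is evaluated by Dixon's identity and tends to zero only for $s \ge 6$. We use a different product, which tends to zero already for $s=4$, and we estimate its denominator directly, one prime at a time. The other ingredient is that a large prime factor of one of $v-2s+1,\dots,v-s-2$ would push two zeros of $\Psi_s$ further apart than their variance allows.

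Section 2 collects the facts we need about $\Psi_s$. Section 3 bounds $v$, and Section 4 treats the values of $v$ below the bound. The numerical data are in two short appendices.

\section{The coefficients and zeros of $\Psi_s$}

\subsection{Notation}

Suppose from now on that we are given a nontrivial tight $2s$-design with $4 \le s \le 9$. Put
$$n=k-s, \qquad m=v-k-s, \qquad M=n+m=v-2s,$$
so that $n \ge s$ and $m \ge 1$. We write $(x)_i=x(x+1)\cdots(x+i-1)$ and $x^{\ul{i}}=x(x-1)\cdots(x-i+1)$. We also write $\ell_i=\lcm\{1,\dots,i\}$, with $\ell_0=1$, and recall that each $\binom{i}{h}$ with $0 \le h \le i$ divides $\ell_i$.

By inclusion-exclusion, the number of blocks missing a given set of at most $2s$ points depends only on the size of that set. If $v-k \le 2s$, every $k$-set would therefore be a block, giving $b \ge \binom{v}{k}>\binom{v}{s}$. So $v-k>2s$, and the complements of the blocks form another nontrivial tight $2s$-design. Passing to it interchanges $n$ and $m$.

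\subsection{Two families of integers}

Dividing (\ref{psi-def}) by its leading coefficient gives the monic polynomial
\begin{equation}
\label{alpha}
P(x)=\sum_{i=0}^s(-1)^i\alpha_i\,x^{\ul{s-i}}, \qquad \text{where} \quad
\alpha_i=\binom{s}{i}\frac{(n)_i\,(n+1)_i}{(M+1)_i}.
\end{equation}
Its zeros $x_1,\dots,x_s$ are integers. Hence $P \in \mathbb{Z}[x]$ and, as noted in \cite{X8}, every $\alpha_i$ is an integer. Next, since $b=\binom{v}{s}$, we have for $1 \le j \le s$ the integer
\begin{equation}
\label{lambda}
\lam_{2s-j+1}=\frac{(n+j-s)(n+j-s+1)\cdots(n+s)}{s!\,(M+j)(M+j+1)\cdots(M+s)}.
\end{equation}

\subsection{Spacing of the zeros}

Part (i) below is the usual separation property of discrete orthogonal polynomials; see \cite{Szego}. The variance formula behind part (ii) goes back to \cite{B,Peterson}.

\begin{lemma}
\label{spacing}
Let $x_i$ and $x_h$ be two zeros of $P$. Then
\begin{enumerate}
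\item[{\rm (i)}] $x_h-x_i \neq 1$;
\item[{\rm (ii)}] $8(x_h-x_i)^2<s(s-1)(M+14)$.
\end{enumerate}
\end{lemma}
\pf
(i) Fix a block $B$. For $c \le 2s$, the average of $\binom{|B \cap B'|}{c}$ over all blocks $B'$ is $\binom{k}{c}^2/\binom{v}{c}$, which is also its average over all $k$-sets $B'$. So the two averages of $f(|B \cap B'|)$ agree for every polynomial $f$ of degree at most $2s$. Suppose $x_h=x_i+1$, and take
$$f(x)=\frac{(k-x)P(x)^2}{(x-x_i)(x-x_i-1)}.$$
The average over blocks is zero by Proposition~\ref{psi}. But $f \ge 0$ at all integers $x \le k$, and $f$ has at most $s+1$ distinct zeros, while $k$-sets meet $B$ in $\min\{k,v-k\}+1>s+1$ different sizes. So the average over $k$-sets is positive, a contradiction.

(ii) Let $\mu$ be the mean of the zeros. The coefficients of $x^{s-1}$ and $x^{s-2}$ in (\ref{alpha}) give
\begin{align*}
\sum_{c=1}^s(x_c-\mu)^2&=\frac{s(s^2-1)}{12}+(s-1)\Big(\alpha_1+\frac{\alpha_1^2}{s}\Big)-2\alpha_2\\
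&=s(s-1)\left(\frac{s+1}{12}+\frac{n(n+1)m(m+1)}{(M+1)^2(M+2)}\right).
\end{align*}
Since $4nm \le M^2$ and $4(n+1)(m+1) \le (M+2)^2$, the last fraction is less than $M/16$. Now use $(x_h-x_i)^2 \le 2\sum_c(x_c-\mu)^2$ and $4(s+1)/3<14$.
\qed

\section{An upper bound on $v$}

\subsection{An auxiliary product}

For an integer $r>s/2$, define
$$R=\frac{\prod_{a=0}^{r-1}\big((n+a)(m+a)\big)^{r-a}}{\prod_{t=1}^{s}(M+t)^{2r-t}}
\qquad \text{and} \qquad K=\prod_{t=1}^{s-1}t^t.$$
The reason for these exponents is simple. A common divisor of $M+t$ and $n+a$ also divides $m+t-a$, and $(r-a)+(r-t+a)=2r-t$. So the denominator of $R$ will nearly cancel, although its degree is the larger one. (The product was suggested by the classical Hankel determinant of the moments of a beta distribution, and by the counting argument for nonattacking pieces on a triangular board \cite{NL}. Neither is used below.)

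Fix a prime $p$, and let $\nu$ be the $p$-adic valuation. Choose $j \in \{1,\dots,s\}$ so that $E=\nu(M+j)$ is as large as possible. We call $p,p^2,\dots,p^E$ the \emph{levels}. For a level $q$, let $t_q$ be the least positive residue of $j$ modulo $q$. Say that $q$ is \emph{bad} if it divides none of $n,n+1,\dots,n+t_q$, and let $\delta$ be the number of bad levels.

\begin{lemma}
\label{cancel}
We have $\nu(KR) \ge -(2r-j)\delta$.
\end{lemma}
\pf
For each power $q>1$ of $p$, count the factors of $KR$ divisible by $q$, weighted by their exponents. The sum of these counts is $\nu(KR)$. If $q$ is not a level, its count is nonnegative.

Let $q$ be a level and put $t=t_q$. The multiples of $q$ in the denominator are $M+t+iq$ for $0 \le i \le I$, say, with exponents $2r-t-iq$. Here $j \le t+Iq \le s$. In particular $Iq<s$, so $K$ contributes at least $\sum_{i=1}^I iq$.

Choose $a,a' \in \{0,\dots,q-1\}$ with $q \mid n+a$ and $q \mid m+a'$. Then $a+a' \equiv t \pmod q$. For each $i \ge 0$, the pair $n+a+iq$, $m+a'+iq$ contributes at least $2r-a-a'-2iq$ to the numerator.

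If $q$ is not bad, then $a \le t$, and so $a+a' \le t$. The $i$th pair falls short of the exponent of $M+t+iq$ by at most $iq$. These losses are covered by $K$, and the count is nonnegative.

If $q$ is bad, we still have $a+a' \le t+q$. The $i$th pair falls short by at most $(i+1)q$, and $K$ covers these losses for $0 \le i<I$. Only $M+t+Iq$ remains, and its exponent is at most $2r-j$.
\qed

\subsection{Bounding the number of bad levels}

Define $D_1=s$ and
$$D_j=\ell_{s-1}\cdot\lcm\Big\{\ell_{j-1},\ \tbinom{s}{j}(j-2)!\Big\} \qquad (2 \le j \le s).$$

\begin{lemma}
\label{bad}
With $p$, $j$ and $\delta$ as above,
\begin{enumerate}
\item[{\rm (i)}] $\delta \le \nu(D_j)$;
\item[{\rm (ii)}] if $s/2<p \le s$ and $j<p$, then $\delta \le 1$.
\end{enumerate}
\end{lemma}
\pf
Let $F$ be the largest of $\nu(n),\dots,\nu(n+j)$. A level $q$ with $j \le q \le p^F$ has $t_q=j$ and is not bad. At most $\nu(\ell_{j-1})$ levels are less than $j$, so
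\begin{equation}
\label{EF}
\delta \le \nu(\ell_{j-1})+\max\{0,E-F\}.
\end{equation}
In the situation of (ii) we have $p^2>s$, so $\nu(\ell_{j-1})=0$ and $\nu(\ell_s)=1$. Both claims thus hold if $E \le F$, and we assume $E>F$. Call $n+1,\dots,n+j-1$ the \emph{inner terms}.

\medskip
\noindent
\ul{\emph{Case 1}:} $j=s$, or some inner term is divisible by a power $q \ge s$ of $p$.

Note that $j \ge 2$. If $j=s$, choose $a \in \{0,\dots,s\}$ with $\nu(n+a)=F$. Otherwise, let $n+a$ be an inner term divisible by $q$. Either way,
$$\nu(n+i) \le \nu(i-a) \qquad \text{for } j-s \le i \le s,\ i \neq a;$$
in the second situation this is because $|i-a|<s \le q$. Put $a'=j-a$. The numerator of (\ref{lambda}) then has valuation at most $F+\nu\big((s-a)!\,(s-a')!\big)$, and its denominator has valuation at least $E+\nu\big(s!\,(s-j)!\big)$. Hence
$$E-F \le \nu\left(\frac{(s-a)!\,(s-a')!}{s!\,(s-j)!}\right)=\nu\left(\binom{s-a}{a'}\Big/\binom{s}{a'}\right) \le \nu(\ell_{s-1}),$$
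since either $a \ge 1$ or $\binom{s-a}{a'}=1$. Both claims now follow from (\ref{EF}).

\medskip
\noindent
\ul{\emph{Case 2}:} $j<s$, and no inner term is divisible by a power $q \ge s$ of $p$.

We use the integer
$$\alpha_j=\binom{s}{j}\frac{(n)_{j+1}\,(n+1)_{j-1}}{(M+1)_j}.$$
As $F<E$, no factor of this fraction is divisible by $p^{E+1}$. For a level $q$, let $u$, $u'$ and $h$ be the numbers of multiples of $q$ among the factors of $(n)_{j+1}$, $(n+1)_{j-1}$ and $(M+1)_j$, respectively. Then $h=\lceil j/q \rceil$ and $u' \le c_q$, where $c_q=\lceil (j-1)/q \rceil$ for $q<s$ and $c_q=0$ for $q \ge s$.

If $q$ is bad, then $u=h-1$. Otherwise $u \le h$, unless $q$ divides both $n$ and $j$, in which event $u=h+1$ and $u'=j/q-1=c_q-1$. So $u+u'-h$ is always at most $c_q$, and is at most $c_q-1$ when $q$ is bad. Summing over the levels and using $\nu(\alpha_j) \ge 0$,
\begin{equation}
\label{sumc}
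\delta \le \nu\tbinom{s}{j}+\sum_q c_q.
\end{equation}
The sum is zero for $j=1$. For $j \ge 2$ and $q<s$ we have $c_q=\lfloor (j-2)/q \rfloor+1$, so the sum is at most $\nu\big((j-2)!\,\ell_{s-1}\big)$. This proves (i).

For (ii), suppose first that $p$ divides no inner term. Since also $p \nmid j$, the argument for (\ref{sumc}) works with every $c_q$ replaced by $0$, giving $\delta \le \nu\binom{s}{j} \le 1$. Suppose instead that $p$ divides an inner term. That term has valuation $1$, and it is the only multiple of $p$ among the factors of $(n)_p$, and likewise of $(n+1)_p$. Since $p \nmid \binom{s}{p}$, the integrality of $\alpha_p$ gives $E \le 2$. As $F \ge 1$, we get $\delta \le 1$ from (\ref{EF}).
\qed

\begin{cor}
\label{bigprime}
Let $p>s$ be prime and $1 \le j \le s$. If $p^E$ exactly divides $M+j$, with $E \ge 1$, then $p^E$ divides both $n+a$ and $m+j-a$ for some $a \in \{0,\dots,j\}$. In particular, none of $M+1,\dots,M+s$ is prime.
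\end{cor}
\pf
Only one of $M+1,\dots,M+s$ is divisible by $p$, and $p \nmid D_j$. So the level $p^E$ is not bad, which gives the first claim. The second follows because $M+j>s$ and $0<n+a<M+j$.
\qed

\subsection{The bound}

\begin{prop}
\label{bound}
We have $M+1<N_s$, where $N_s$ is given below.
\end{prop}
$$
\begin{array}{|c|c|c|l|c|c|}
\hline
s & r & g & A & A^{1/g}< & N_s\\
\hline
4 & 3 & 2 & 3^{7} & 47 & 49\\
5 & 4 & 5 & 2^{8}\,3^{11}\,5^{7} & 324 & 330\\
6 & 5 & 9 & 2^{8}\,3^{19}\,5^{13} & 193 & 200\\
7 & 5 & 12 & 2^{7}\,3^{25}\,5^{13}\,7^{9} & 364 & 370\\
8 & 6 & 18 & 2^{19}\,3^{25}\,5^{17}\,7^{17} & 275 & 282\\
9 & 7 & 25 & 2^{48}\,3^{45}\,5^{21}\,7^{19} & 464 & 480\\
\hline
\end{array}
$$
\pf
Take $r$ as in the table. For a prime $p \le s$, let $\delta_{p,j}$ be the upper bound on $\delta$ given by Lemma~\ref{bad}, and put
$$L=\prod_{p \le s}p^{\,\max_j(2r-j)\delta_{p,j}}.$$
These numbers are listed in Appendix~\ref{exponents}. For $p>s$ we have $\delta=0$. So, by Lemma~\ref{cancel}, $KLR$ is a positive integer.

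The numerator of $R$ has $r(r+1)$ factors, counted with multiplicity, and their arithmetic mean is $M/2+(r-1)/3$. The denominator has $r(r+1)+g$ factors, each at least $M+1$, where $g=2rs-\binom{s+1}{2}-r(r+1)$. Put $A=KL/2^{r(r+1)}$. By the inequality of arithmetic and geometric means, $KLR \ge 1$ implies
$$M+1 \le A^{1/g}\left(1+\frac{2r-5}{3(M+1)}\right)^{r(r+1)/g}.$$
The right side decreases as $M$ grows, and the inequality fails at $M+1=N_s$.
\qed

\section{The case of small $v$}

\subsection{Large prime factors}

Call a prime $p$ \emph{large} if $8(p-1)^2 \ge s(s-1)(M+14)$. Every large prime exceeds $s$.

\begin{lemma}
\label{large}
Suppose $M+j=dp$, where $1 \le j \le s$ and $p$ is a large prime. Then $j \ge s-1$, and $M+1$ divides $se\big(e(j-1)+d\big)$ for some integer $e$ with $1 \le e<d$.
\end{lemma}
\pf
Take $E$ and $a$ from Corollary~\ref{bigprime}. Suppose $1 \le a \le s-2$. Then the factor $n+a$ occurs twice in the numerators of both $\alpha_{s-1}$ and $\alpha_s$, whose denominators have valuation at most $E$. So $p$ divides $\alpha_{s-1}$ and $\alpha_s$, and hence $P(0)$ and $P(1)$. There are therefore zeros $x_i \equiv 0$ and $x_h \equiv 1 \pmod p$. By Lemma~\ref{spacing} (i), $|x_h-x_i| \ge p-1$, contrary to Lemma~\ref{spacing} (ii).

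The same reasoning, applied to the complementary design, excludes $1 \le j-a \le s-2$. It follows that $\{a,j-a\}=\{0,j\}$ and $j \ge s-1$. After complementing if necessary, $n=ep$ with $1 \le e<d$. Now $\alpha_1=sn(n+1)/(M+1)$ is an integer and $p \nmid M+1$, so $M+1$ divides $se(n+1)$. Finally,
$$d(n+1)=e(M+j)+d \equiv e(j-1)+d \pmod{M+1}.$$
\qed

\begin{cor}
\label{twice}
None of $M+1,\dots,M+s$ is a prime or twice a prime.
\end{cor}
\pf
Primes are excluded by Corollary~\ref{bigprime}. Let $M+j=2p$ with $p$ prime. If $M+1>s(s+1)$, then $8(p-1)^2 \ge 2(M-1)^2 \ge s(s-1)(M+14)$, so $p$ is large. Lemma~\ref{large} then says that $M+1$ divides $s(j+1)$, which is too small.

If $M+1 \le s(s+1)$, then $M+1,\dots,M+s$ are all composite only for $s=5$ and $M=23$. In that case $M+3=2 \cdot 13$ and $13$ is large, contrary to Lemma~\ref{large}.
\qed

\subsection{The remaining values}

By Proposition~\ref{bound} and Corollary~\ref{twice}, the numbers $M+1,\dots,M+s$ lie in one of the twelve intervals listed in Appendix~\ref{runs}. For all but four of the pairs $(s,M+1)$ that arise, the appendix exhibits a large prime factor of one of $M+1,\dots,M+s-2$, which Lemma~\ref{large} forbids. The four other pairs are as follows.
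$$
\begin{array}{|c|c|c|l|l|}
\hline
s & M+1 & j & M+j=dp & se(e(j-1)+d),\ 1 \le e<d\\
\hline
4 & 48 & 4 & 51=3 \cdot 17 & 24,\ 72\\
5 & 48 & 4 & 51=3 \cdot 17 & 30,\ 90\\
5 & 152 & 4 & 155=5 \cdot 31 & 40,\ 110,\ 210,\ 340\\
5 & 168 & 5 & 172=4 \cdot 43 & 40,\ 120,\ 240\\
\hline
\end{array}
$$
In each row $p$ is large, and $M+1$ divides no entry of the last column. This again contradicts Lemma~\ref{large}. No value of $M$ is left, and we have proved the following.

\begin{thm}
\label{none}
If $4 \le s \le 9$, then every tight $2s$-design is trivial.
\end{thm}

\section*{Appendices}
\appendix

\section{\large{The exponents $\delta_{p,j}$ used in Proposition~\ref{bound}}}
\label{exponents}

Note: Each string of digits is $\delta_{p,1}\delta_{p,2}\dots\delta_{p,s}$. A digit equals $\nu(D_j)$ unless it is underlined, in which case Lemma~\ref{bad} (ii) has lowered it from $2$ to $1$.
$$
\begin{array}{|c|l|l|l|l|}
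\hline
s & p=2 & p=3 & p=5 & p=7\\
\hline
4 & 2232 & 0\ul{1}12 & & \\
5 & 03334 & 01122 & 11110 & \\
6 & 124345 & 121232 & 0\ul{111}12 & \\
7 & 0233455 & 0212322 & 01\ul{11}122 & 1111110\\
8 & 34546786 & 01122223 & 011\ul{1}1222 & 0\ul{11111}12\\
9 & 055558877 & 232343453 & 011112222 & 01\ul{1111}122\\
\hline
\end{array}
$$
$$
\begin{array}{|c|c|l|l|}
\hline
s & r & K & L\\
\hline
4 & 3 & 2^{2}\,3^{3} & 2^{10}\,3^{4}\\
5 & 4 & 2^{10}\,3^{3} & 2^{18}\,3^{8}\,5^{7}\\
6 & 5 & 2^{10}\,3^{3}\,5^{5} & 2^{28}\,3^{16}\,5^{8}\\
7 & 5 & 2^{16}\,3^{9}\,5^{5} & 2^{21}\,3^{16}\,5^{8}\,7^{9}\\
8 & 6 & 2^{16}\,3^{9}\,5^{5}\,7^{7} & 2^{45}\,3^{16}\,5^{12}\,7^{10}\\
9 & 7 & 2^{40}\,3^{9}\,5^{5}\,7^{7} & 2^{64}\,3^{36}\,5^{16}\,7^{12}\\
\hline
\end{array}
$$

\section{\large{Intervals containing no prime and no double of a prime}}
\label{runs}

Notes: The table lists every maximal such interval that contains $s$ consecutive integers $M+1,\dots,M+s$ with $M+1<N_s$, for some $4 \le s \le 9$. It can be read off from a list of the primes below 500. Given $s$ and $M$, take the first number in the last column that is at least $M+1$. That number is at most $M+s-2$, and its second displayed factor is a large prime.
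\begin{center}
\begin{tabular}{|l|l|l|}
\hline
interval & $s$ & numbers with a large prime factor\\
\hline
48--52 & 4, 5 & see Section 4.2\\
152--156 & 5 & see Section 4.2\\
168--172 & 5 & see Section 4.2\\
182--190 & 5, 6, 7, 8, 9 & $183=3 \cdot 61$, \ $185=5 \cdot 37$, \ $188=4 \cdot 47$\\
234--238 & 5 & $235=5 \cdot 47$\\
242--250 & 5, 7, 8, 9 & $244=4 \cdot 61$, \ $246=6 \cdot 41$\\
264--268 & 5 & $265=5 \cdot 53$\\
284--292 & 5, 7, 9 & $284=4 \cdot 71$, \ $287=7 \cdot 41$, \ $290=10 \cdot 29$\\
318--325 & 5, 7 & $318=6 \cdot 53$, \ $321=3 \cdot 107$\\
338--345 & 7 & $339=3 \cdot 113$\\
410--418 & 9 & $411=3 \cdot 137$\\
468--477 & 9 & $471=3 \cdot 157$\\
\hline
\end{tabular}
\end{center}

\end{document}
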